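\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}
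\newenvironment{prf}{\begin{proof}[\textsc{Proof}]}{\end{proof}}

\title[Classification Results for PQK Orbifolds]{Classification Results
for Positive Quaternion K\"ahler Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive Quaternion K\"ahler Manifolds have recently been shown to be
symmetric spaces. For orbifolds this is false in general. We extend the
classification to orbifolds of dimension $4n\geq 8$ whose singular
points are isolated and have isotropy of order two, or of order three and
contained in $\Sp(n)$. For arbitrary singularities with isotropy in
$\Sp(n)$ we prove a recognition theorem for the quotients of Wolf spaces.
\end{abstract}

\maketitle

\section*{Introduction}

A compact Riemannian manifold of dimension $4n\geq 8$ with holonomy in
$\Sp(n)\Sp(1)$ and positive scalar curvature is a \emph{Positive
Quaternion K\"ahler Manifold}. The symmetric ones are the \emph{Wolf
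spaces} \cite{wolf}, and LeBrun and Salamon \cite{ls} conjectured that
there are no others.

For a long time this was approached one dimension at a time. In dimension
$20$, Amann \cite{amann} confirmed it when the $\hat A$-genus vanishes and
the dimension of the isometry group is not $15$, $22$ or $29$. Dimensions
$12$ and $16$ were settled in \cite{bw}, and all dimensions up to $56$ in
\cite{dgls}. In the autumn of 2026 the whole conjecture was proved by
OpenAI \cite{oai} and, independently, by Hu, Liu and Wan \cite{hlw}; see
also \cite{hlw2} and Fu's account \cite{fu}.

\begin{theo*}[OpenAI; Hu, Liu, Wan]
Up to scaling, the Wolf spaces are the only Positive Quaternion K\"ahler
Manifolds.
\end{theo*}

Smoothness is essential here: Galicki and Lawson \cite{gl} constructed
infinitely many non-symmetric \emph{orbifolds} of this kind in each
dimension. This article asks which singularities the classification can
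tolerate.

\begin{main}\label{theoA}
Let $M$ be a Positive Quaternion K\"ahler Orbifold of dimension $4n\geq 8$
with at most isolated singularities. Suppose that every non-trivial
isotropy group either has order two, or has order three and lies in
$\Sp(n)$. Then $M$ is smooth and homothetic to a Wolf space.
\end{main}

Without singular points this is the theorem above, and in particular it
contains the $20$-dimensional result of \cite{amann} with no extra
assumptions. It does not follow from the smooth case by passing to a
cover, since an orbifold need not be covered by a manifold.

The proof has two parts. The first one applies to singular sets of any
dimension. We say that $M$ has \emph{symplectic isotropy} if all isotropy
groups lie in $\Sp(n)$. This is automatic at an isolated singular point of
order two, where the group is $\{\pm\operatorname{id}\}$. A
\emph{teardrop} in the twistor space is a rational curve of contact degree
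one with exactly one orbifold point (cf.~definition \ref{defcurves}).

\begin{main}\label{theoB}
Let $M$ be a Positive Quaternion K\"ahler Orbifold of dimension $4n\geq 8$
with symplectic isotropy. Then exactly one of the following holds.
\begin{itemize}
\item $M$ is homothetic to the quotient of a Wolf space by a finite group
of isometries.
\item Every point of the twistor space of $M$ lies on a teardrop.
\end{itemize}
\end{main}

For theorem \ref{theoB} we adapt the method of \cite{oai} and \cite{hlw}.
From these works we take the two-point invariant of a conic and the
cancellation of its pole at a node. From \cite{oai} we take its descent by
restriction to contact lines. The conics were studied earlier by
Wi\'sniewski \cite{wis}, and the detection of branching by rational curves
goes back to Hwang and Mok \cite{hm}. The known proofs rely on structure
results for smooth contact Fano manifolds. We give a complete argument
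that avoids them, and we show that teardrops are the only obstacle to it.

The second part excludes teardrops and has no counterpart in the smooth
theory. To a covering family of teardrops we attach an intersection
number. Twistor lines in the regular locus show that it is at most zero.
The third-order geometry along the singular twistor line shows that it is
positive.

\vspace{3mm}

In the order-two case of theorem \ref{theoA}, neither the word
``isolated'' nor the bound on the order can be omitted. This is seen by
choosing suitable weights in the construction of Galicki and Lawson.

\begin{main}\label{theoC}
In each dimension $4n\geq 8$ there are Positive Quaternion K\"ahler
Orbifolds $M_1$ and $M_2$, neither locally symmetric, such that all
isotropy groups of $M_1$ have order at most two and all singular points of
$M_2$ are isolated.
\end{main}

The statement one would like to have is the following.

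\begin{conj*}
Every Positive Quaternion K\"ahler Orbifold with symplectic isotropy is,
up to scaling, a finite quotient of a Wolf space.
\end{conj*}

\emph{We do not prove this conjecture.} Theorem \ref{theoB} reduces it to
the exclusion of teardrops, and remark \ref{remopen} lists the cases that
remain. Twistor spaces of such orbifolds are singular contact varieties in
the sense of \'Smiech \cite{smiech}. For those, some restriction on the
singularities is necessary, as projectivised nilpotent orbit closures show
(cf.~\cite{kwon}).

\vspace{3mm}

\noindent\textbf{Structure of the article.}
Section \ref{sec01} collects what we need about twistor spaces of
orbifolds. Section \ref{sec02} treats deformations of lines and conics.
Theorem \ref{theoB} is proved in section \ref{sec03}. In section
\ref{sec04} we study teardrops and prove theorem \ref{theoA}. The examples
of theorem \ref{theoC} are given in section \ref{sec05}.


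\section{Positive Quaternion K\"ahler Orbifolds}\label{sec01}

\begin{defi}
A \emph{Positive Quaternion K\"ahler Orbifold} is a compact connected
effective Riemannian orbifold $M$ of dimension $4n\geq 8$ and of positive
scalar curvature, with a parallel subbundle
$Q\subset\operatorname{End}(TM)$ that is locally spanned by orthogonal
almost complex structures $I$, $J$, $K=IJ=-JI$.
\end{defi}

The isotropy group $\Gamma_p$ of $p\in M$ lies in $\Sp(n)\Sp(1)$. It lies
in $\Sp(n)$ if and only if it acts trivially on $Q_p$. The metric is
Einstein, so the orbifold fundamental group is finite by Myers' theorem.

The \emph{twistor space} $Z$ is the sphere bundle of $Q$, and its fibres
are the \emph{twistor lines}. The following results of Salamon \cite{sal}
are proved by local computations, so they hold for orbifolds
(cf.~\cite{bg}).

\begin{theo}
The twistor space is a K\"ahler--Einstein orbifold of positive scalar
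curvature and of complex dimension $2n+1$. It carries a holomorphic
contact form $\theta\in H^0(Z,\Omega^1\otimes L)$, and
$K_Z^{-1}=L^{n+1}$. In a uniformising chart, each twistor line $F$ is a
rational curve with normal bundle $\OO(1)^{2n}$, and $\theta$ identifies
$TF$ with $L|_F$.
\end{theo}

\textbf{Until the end of section \ref{sec04} we assume symplectic
isotropy.} Then $\Gamma_p$ acts trivially on the twistor line over $p$ and
on the restriction of $L$ to it. So $L$ is a line bundle on the underlying
space $|Z|$, and it is ample by Baily's theorem \cite{baily}. Thus $|Z|$
is a normal projective variety with quotient singularities, and all its
divisors are $\mathbb{Q}$-Cartier. We regard $Z$ as the smooth
Deligne--Mumford stack attached to $|Z|$.

The singular locus $\Sing Z$ is the union of the twistor lines over the
singular points of $M$. It has complex codimension at least two. Its
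complement $Z_\reg$ is an $\s^2$-bundle over $M_\reg$, whence
$\pi_1(Z_\reg)=\pi_1^{\mathrm{orb}}(M)$.

As $L$ is the vertical tangent bundle, $c_1(L)^2$ is the pull-back of
$p_1(Q)$. Hence in rational homology a twistor line $F$ satisfies
\begin{align}\label{eqnclass}
[F]=\frac{2}{L^{2n+1}}\; c_1(L)^{2n}\cap[Z].
\end{align}
In particular, it has positive intersection with every non-zero effective
divisor.

The last step of the classification is classical: a homogeneous contact
Fano manifold is the twistor space of a Wolf space \cite{wolf,beau}, and
the twistor space determines the metric up to scaling \cite{leb}. We use
this in the following form.

\begin{theo}\label{theohom}
Let $M$ be smooth. If the global contact vector fields span every tangent
space of $Z$, then $M$ is homothetic to a Wolf space.
\end{theo}

\begin{defi}\label{defcurves}
A \emph{line} is a morphism $\pp^1\to Z$ of $L$-degree one. A
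\emph{teardrop of order $r\geq2$} is a representable morphism of
$L$-degree one from the weighted projective line $\pp(1,r)$ to $Z$. The
orbifold point of $\pp(1,r)$ is its \emph{cone point}.
\end{defi}

Concretely, let $\pp^1\to|Z|$ have degree one and meet $Z_\reg$. A small
loop around a point of $\pp^1$ determines a conjugacy class in the
isotropy group of the image point, the \emph{local monodromy}. The map is
a line if all local monodromies are trivial. It is a teardrop if exactly
one of them is not.

By \cite[Theorem 1.4.1]{av}, twisted stable maps to $Z$ of given genus,
degree and number of markings form a proper Deligne--Mumford stack with
projective coarse space. Take genus zero, degree one and at most one
marking. Exactly one component is non-constant, and a contracted extremal
component would have at most two special points. So the source is
irreducible, and we obtain:

\begin{theo}\label{theoproper}
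Lines and teardrops are parametrised by proper stacks with projective
coarse spaces. In particular, the union of all teardrops is Zariski closed
in $Z$.
\end{theo}

We use standard deformation theory of rational curves \cite{kol}, which
applies to smooth stacks (cf.~\cite{ols}). In particular, a general
deformation of a free rational curve avoids any given subset of
codimension two and is transverse to any given reduced divisor.


\section{Preparations}\label{sec02}

Let $Y$ be the complement of the zero section in $L^{-1}$. Sections of $L$
are the functions on $Y$ that are homogeneous of degree one. The contact
form becomes a one-form $\theta$ on $Y$ of degree one, and
$\omega=d\theta$ is symplectic. Contracting $\omega$ with the Euler field
gives back $\theta$. For $h\in H^0(Z,L)$ the field $X_h$ defined by
$\omega(X_h,\cdot)=dh$ projects to a contact vector field on $Z$.

A \emph{framed curve of degree $k$} is a map
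$\varphi:\cc^2\setminus 0\to Y$ with
$\varphi(\alpha z,\alpha w)=\alpha^k\varphi(z,w)$. Equivalently, it is a
map $f:\pp^1\to Z$ with an isomorphism $f^*L\cong\OO(k)$. The bundle
$\varphi^*TY$ descends to a bundle $A$ on $\pp^1$, an extension of $f^*TZ$
by $\OO$, of rank $2n+2$ and degree $k(n+1)$. First-order variations
$\delta\varphi$ are sections of $A$, and obstructions lie in $H^1(A)$. We
write $\varphi_z,\varphi_w$ for the partial derivatives. Cartan's formula
reads
\begin{align}\label{eqncartan}
\delta(\varphi^*\theta)=d\big(\theta(\delta\varphi)\big)
+\omega(\delta\varphi,d\varphi).
\end{align}

For smooth $Z$ the next lemma is well known (cf.~\cite{keb}).

\begin{lemma}\label{lemlines}
The lines through a point $x\in Z_\reg$ sweep out a set of dimension at
most $n$. Every line that meets $Z_\reg$ deforms to a free line.
\end{lemma}
\begin{prf}
Let $e\in Y$ lie over $x$, and let $\mathcal{L}_e$ be the space of framed
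lines with $\varphi(1,0)=e$. For two variations tangent to
$\mathcal{L}_e$, the function $\omega(\delta\varphi,\delta'\varphi)$ is a
linear form in $(z,w)$ with a double zero along $w=0$. So it vanishes.
Thus the image of $\mathcal{L}_e$ under $\varphi\mapsto\varphi(0,1)$ is
isotropic and has dimension at most $n+1$. This gives the first assertion.

Each component of $\mathcal{L}_e$ is invariant under the
reparametrisations fixing $(1,0)$. So for its general member
$\varphi(0,1)$ does not lie over $x$. By bend and break, only finitely
many rational curves of degree one join two distinct points of $|Z|$.
Hence $\dim\mathcal{L}_e\leq n+1$.

Every component of the space of all framed lines has dimension at least
$\chi(A)=3n+3$. If it contains a line meeting $Z_\reg$, it therefore
dominates $Y$ under evaluation at $(1,0)$. Its general member is then
free.
\end{prf}

A framed curve of degree two will be called a \emph{conic}. The form
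$\varphi^*\theta$ then has linear coefficients and annihilates the Euler
field, so
\begin{align*}
\varphi^*\theta=c\cdot(z\,dw-w\,dz)
\end{align*}
for a number $c=c(\varphi)$. Up to normalisation, $c^2$ is the two-point
invariant used in \cite{oai,hlw}.

\begin{lemma}\label{lemvar}
If a variation of a conic satisfies $\delta\varphi(1,0)=0$, then
\begin{align*}
2\,\delta c=\omega\big(\varphi_z(0,1),\delta\varphi(0,1)\big).
\end{align*}
\end{lemma}
\begin{prf}
The function $\theta(\delta\varphi)$ is a quadratic form vanishing at
$(1,0)$, say $\beta zw+\beta'w^2$. The $dw$-component of
\eqref{eqncartan} at $(1,0)$ gives $\delta c=\beta$. The $dz$-component at
$(0,1)$ gives $-\delta c=\beta+\omega(\delta\varphi,\varphi_z)$.
\end{prf}

Call a conic \emph{balanced} if $A\cong\OO(1)^{2n+2}$. In that case $A(-2)$
has no cohomology. So the space of conics is smooth at $\varphi$, and both
\begin{align}\label{eqnetale}
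\varphi\mapsto\big(\varphi(1,0),\varphi(0,1)\big)\in Y\times Y,
\qquad
\varphi\mapsto\big(\varphi(0,1),\varphi_z(0,1)\big)\in TY
\end{align}
are local biholomorphisms there. A twistor line has $c\neq0$. It is
balanced, since $\varphi_z,\varphi_w$ span a subbundle
$\OO(1)^2\subset A$ whose quotient is the normal bundle $\OO(1)^{2n}$.


\section{Conics and the proof of theorem B}\label{sec03}

Fix a point $x\in Z_\reg$ that lies on no teardrop, and a point $e\in Y$
above it. Let $Z^0$ be obtained from $Z_\reg$ by removing $x$ and the
lines through $x$. By lemma \ref{lemlines} the complement of $Z^0$ has
codimension at least two.

\begin{lemma}\label{lemlimit}
Let $\varphi_t$, $t\neq0$, be a punctured germ of an algebraic curve of
conics over $Z_\reg$ with $\varphi_t(1,0)=e$. Suppose that, as $t\to0$,
the point $\varphi_t(0,1)$ converges to a point of $Y$ over some
$y\in Z^0$. Then one of the following holds.
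\begin{itemize}
\item[(i)] Both $c$ and $\varphi_z(0,1)$ remain bounded.
\item[(ii)] Both $c$ and $c\,\varphi_z(0,1)$ remain bounded, and the
homology class of the conics is the sum of the classes of two lines that
meet $Z_\reg$.
\end{itemize}
\end{lemma}
\begin{prf}
After a finite base change, the underlying maps extend to a family
$f:\mathcal{C}\to|Z|$ of unmarked stable maps over a disc. The points
$[1:0]$ and $[0:1]$ extend to sections $a$ and $b$, with $f(a(0))=x$ and
$f(b(0))=y\neq x$. As $L$ is an ample line bundle on $|Z|$, the special
fibre is either smooth or the union of two components $C_1,C_2$ of degree
one.

\case{1} The special fibre is smooth. Trivialise $\mathcal{C}$ so that $a$
and $b$ are constant, and choose an isomorphism $f^*L\cong\OO(2)$. This
gives homogeneous maps $\Psi_t$ that are holomorphic also at $t=0$. We have
$\varphi_t(z,w)=\Psi_t(\alpha_1z,\alpha_2w)$. The $\alpha_i$ have finite
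non-zero limits, because $\varphi_t(1,0)$ and $\varphi_t(0,1)$ converge in
$Y$. Since $y$ is a regular point, $\varphi_z(0,1)$ is bounded, and so is
$c=-\theta(\varphi_z(0,1))$. This is (i).

\case{2} The special fibre is $C_1\cup C_2$, with $a(0)\in C_1$. We first
show that $f$ lifts to the orbifold charts of $Z$.

The set $f^{-1}(\Sing Z)$ lies in the special fibre and meets $C_1$ in
finitely many points. At a point of $C_1$ other than the node,
$\mathcal{C}$ is a smooth surface. A punctured ball is simply connected,
so $f$ lifts to a chart there. Hence $f|_{C_1}$ has trivial monodromy
except possibly at the node. As no teardrop passes through $x$, this last
monodromy is trivial too, and $C_1$ is a line through $x$.

Since $y\in Z^0$, it follows that $b(0)\notin C_1$. So $C_2$ meets
$Z_\reg$, and $f$ lifts along $C_2$ away from the node as well. Near the
node, $\mathcal{C}$ has an equation $uv=\tau$, where $\tau$ is a power of
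$t$. Its local fundamental group is generated by a loop in $C_1$ around
the node. So $f$ lifts there, too, and $C_2$ is a line. It passes through
$y$, hence not through $x$, and thus $a(0)\notin C_2$.

We may therefore write $\mathcal{C}$ as
$\{U_1V_1=\tau U_0V_0\}\subset\pp^1\times\pp^1$ over the disc, with
$a=\{U_0=0\}$ and $b=\{V_0=0\}$.

Let $\omega_{\mathcal{C}}$ be the relative dualising sheaf. The bundle
$\omega_{\mathcal{C}}\otimes f^*L$ has degree zero on both components, so
it has a nowhere vanishing section $\varpi$. The restriction of
$f^*\theta$ to the fibres is then $g(t)\varpi$. We claim that
$g=O(\tau)$. Near the node, in a frame of $L$, this restriction has the
form $P\,du+P'\,dv$ with $P,P'$ holomorphic in $(u,v,t)$. Its integral
over the circle $|u|=\varepsilon$, $v=\tau/u$, is $O(\tau)$. The integral
of $\varpi$ tends to a non-zero residue. This proves the claim.

An isomorphism $f^*L\cong\OO(1,1)$ yields maps $\Psi_t(U;V)$ of bidegree
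$(1,1)$, holomorphic at $t=0$. Up to rescaling $z$ and $w$ by factors with
finite non-zero limits,
\begin{align*}
\varphi_t(z,w)=\tau^{-1/2}\,\Psi_t(w,\tau^{1/2}z;\,z,\tau^{1/2}w).
\end{align*}
Indeed, the right-hand side parametrises the same pointed curve, and its
values at $(1,0)$ and $(0,1)$ converge in $Y$. Thus
$\varphi_t(z,1)=\Psi_t(1,\tau q;q,1)$ with $q=\tau^{-1/2}z$. Here $q$ is a
fibre coordinate on $\mathcal{C}$ along $b$. Consequently
\begin{align*}
\varphi_z(0,1)=O(\tau^{-1/2}),\qquad
c=-\theta(\varphi_z(0,1))=O(\tau^{-1/2}g)=O(\tau^{1/2}).
\end{align*}
This is (ii).
\end{prf}

\begin{prop}\label{propdescent}
Suppose that $Z_\reg$ is simply connected. Let $\varphi_0$ be a balanced
conic over $Z_\reg$, homologous to a twistor line, with
$\varphi_0(1,0)=e$. Then there is a section $h\in H^0(Z,L)$ with
\begin{align*}
c(\varphi)^2=h(\varphi(0,1))
\end{align*}
for all conics $\varphi$ near $\varphi_0$ with $\varphi(1,0)=e$.
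\end{prop}
\begin{prf}
\step{1} Consider the variety of conics over $Z_\reg$ with
$\varphi(1,0)=e$, and let $\Phi$ be its component through $\varphi_0$. By
\eqref{eqnetale} the map $\ev:\Phi\to Y$, $\varphi\mapsto\varphi(0,1)$, is
dominant and generically finite. Replacing $\varphi(z,w)$ by
$\varphi(z,\alpha w)$ multiplies $\ev$ by $\alpha^2$ and $c$ by $\alpha$.
So $c$ is a multivalued algebraic function on $Y$ of degree $\frac12$, and
$h=c^2$ is a multivalued section of $L$.

Choose a reduced divisor $D\supset\Sing Z$ such that, over $Z\setminus D$,
the map $\ev$ is a finite unramified covering and distinct branches of $h$
have distinct values. By lemma \ref{lemvar} each branch satisfies
\begin{align}\label{eqndh}
2\,dc=\omega(\varphi_z(0,1),\cdot),\qquad
dh=\omega(c\,\varphi_z(0,1),\cdot).
\end{align}

\step{2} Let $D_0$ be a component of $D$. We show that a meridian of $D_0$
acts trivially on the branches of $h$.

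Suppose first that alternative (ii) of lemma \ref{lemlimit} occurs for
some germ in $\Phi$. By \eqref{eqnclass}, one of the two lines has
positive intersection with $D_0$. By lemma \ref{lemlines} it deforms to a
framed line $\chi$ in $Z^0$ that is transverse to $D$. Each branch of
$h\circ\chi$ is homogeneous of degree one. Its two partial derivatives are
thus finitely-valued holomorphic functions on $\pp^1$ minus finitely many
points. They are bounded by \eqref{eqndh} and lemma \ref{lemlimit}, hence
constant. By Euler's identity, each branch of $h\circ\chi$ is a linear
form, and in particular single-valued. As $\chi$ meets $D_0$
transversally, the meridian acts trivially.

Otherwise alternative (i) always holds. Let $\chi$ be a framed general
deformation of a twistor line. It lies in $Z^0$, is transverse to $D$ and
meets $D_0$. Now $c\circ\chi$ is homogeneous of degree one, and its
partial derivatives are bounded by \eqref{eqndh}. So each branch of
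$c\circ\chi$ is linear, and we conclude in the same way.

\step{3} Since $Z_\reg$ is simply connected, $\pi_1(Z\setminus D)$ is
normally generated by meridians. So $h$ is single-valued, i.e.~a rational
section of $L$. By lemma \ref{lemlimit} it has no pole along any divisor.
As $|Z|$ is normal, it is regular.
\end{prf}

\begin{proof}[\textsc{Proof of theorem \ref{theoB}}]
If $M$ is a finite quotient of a Wolf space, then $Z$ is covered by a
manifold. The orbifold $\pp(1,r)$ is simply connected, so a teardrop would
lift to this manifold. This contradicts representability. Hence the two
alternatives exclude each other.

Suppose that some point of $Z$ lies on no teardrop. By theorem
\ref{theoproper} the same holds for all points of a dense open set. The
universal orbifold cover of $M$ inherits this property, because teardrops
in a cover project to teardrops. So we may assume that $Z_\reg$ is simply
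connected, and we have to show that $M$ is a Wolf space.

Let $p\in M$ be arbitrary. Let $\tilde Z$ be the twistor space of a
uniformising chart around $p$, and $\tilde Y$ its cone. Let $e_1\in\tilde
Y$ be any point over $p$. Frame the twistor line over $p$ by a conic
$\varphi_0$ with $\varphi_0(0,1)=e_1$. By \eqref{eqnetale}, the conics
near $\varphi_0$ are parametrised by
$(\varphi(1,0),\varphi(0,1))\in B_0\times B_1$ for two small balls in
$\tilde Y$. They are balanced and have $c\neq0$.

Let $e\in B_0$ lie over a regular point that is on no teardrop. Such $e$
are dense in $B_0$. As $\Sing Z$ has codimension at least two, the general
conic in $\{e\}\times B_1$ projects to a conic over $Z_\reg$. By
proposition \ref{propdescent} and the identity theorem, $c^2$ agrees on
$\{e\}\times B_1$ with a global section $h$ of $L$. By lemma \ref{lemvar},
\begin{align*}
X_h(e_1)=c(\varphi)\,\varphi_z(0,1),
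\end{align*}
where $\varphi$ is the conic corresponding to $(e,e_1)$. As $e$ varies,
the vectors $\varphi_z(0,1)$ are dense in an open subset of
$T_{e_1}\tilde Y$, again by \eqref{eqnetale}. So the fields $X_h$ with
$h\in H^0(Z,L)$ span $T_{e_1}\tilde Y$.

These fields are invariant under $\Gamma_p$, which fixes $e_1$. Hence
$\Gamma_p$ acts trivially on $T_{e_1}\tilde Y$ and is the trivial group.
Thus $M$ is smooth, and theorem \ref{theohom} applies.
\end{proof}


\section{Teardrops and the proof of theorem A}\label{sec04}

Let $p$ be an isolated singular point of $M$. Put $\Gamma=\Gamma_p$, and
let $F$ be the twistor line over $p$. The aim of this section is

\begin{prop}\label{propteardrop}
For $r\in\{2,3\}$, the teardrops of order $r$ with cone point on $F$ do
not cover $Z$.
\end{prop}

Assume the contrary. By theorem \ref{theoproper} there is a family of such
teardrops that covers $Z$ and is parametrised by a normal projective
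variety $H$, finite over the moduli stack. The underlying curves form a
$\pp^1$-bundle $\rho:U\to H$, and the cone points form a section $E$. We
have evaluation maps
\begin{align*}
\pi:U\to|Z|,\qquad \zeta=\pi|_E:H\to F.
\end{align*}
The curve $F$ is a connected component of $\Sing Z$ and has degree two. So
no member of the family lies in $\Sing Z$, and each curve in $|Z|$ is the
image of only finitely many members.

We write line bundles additively and omit $\rho^*$. Set
\begin{align*}
\lambda=\pi^*L,\qquad \kappa=\zeta^*L,\qquad \psi=\OO(-E)|_E,\qquad
\mu=\psi+\kappa.
\end{align*}
The bundle $\lambda$ has degree one on the fibres and restricts to
$\kappa$ on $E$. Therefore
\begin{align}\label{eqnrel}
\lambda=E+\mu,\qquad (\lambda-\kappa)\cdot E=0.
\end{align}
The rank two bundle $\mathcal{V}=\rho_*\lambda$ coincides with
$\rho_*(\lambda|_{2E})$ and is an extension
\begin{align}\label{eqnext}
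0\to\mu\to\mathcal{V}\to\kappa\to0.
\end{align}
We shall see that $\dim H=2n$, and obtain contradictory signs for the
intersection number $\mu^{2n}$.

\subsection{The upper bound}

A teardrop can be framed by a map $\varphi:\cc^2\setminus0\to Y$ with
$\varphi(\alpha z,\alpha^rw)=\alpha^r\varphi(z,w)$. The cone point is
$z=0$. The form $\varphi^*\theta$ has weight $r$, so it is a combination of
$z^{r-1}dz$ and $dw$. It also annihilates $z\partial_z+rw\partial_w$. Hence
\begin{align}\label{eqnhor}
\varphi^*\theta=0.
\end{align}

\begin{lemma}\label{lemfinite}
The bundle $\psi+2\kappa$ is ample on $H$. The map $\pi$ contracts no
complete curve disjoint from $E$. In particular, $\pi$ is finite over
$|Z|\setminus F$, and $\dim H=2n$.
\end{lemma}
\begin{prf}
By \eqref{eqnrel} we have $\rho_*(\lambda^2)=\mu+\kappa=\psi+2\kappa$.
Embed $|Z|$ by a power of $L$. A positive multiple of
$\rho_*(\lambda^2)$ is then represented by the divisor of curves meeting a
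linear space of codimension two. It is thus the pull-back of the Chow
polarisation under a finite map, and so it is ample.

Let $T\subset U\setminus E$ be a complete curve contracted by $\pi$.
Locally along $T$, frame the teardrops so that $\varphi(1,0)$ is constant.
For the resulting variation, $\theta(\delta\varphi)$ has weight $r$, so it
equals $\beta'z^r+\beta w$. By \eqref{eqnhor}, the $dw$-component of
\eqref{eqncartan} at $(1,0)$ gives $\beta=0$. That is,
$\theta(\delta\varphi(0,1))=0$. Since $\theta$ is an isomorphism on $TF$,
the map $\zeta$ is constant along $T$. Hence $\kappa\cdot T=0$. Also
$\mu\cdot T=\lambda\cdot T=0$ by \eqref{eqnrel}. As $T$ is not a fibre of
$\rho$, this contradicts the ampleness of $\mu+\kappa$.
\end{prf}

\begin{lemma}\label{lemupper}
We have $\mu^{2n}\leq0$.
\end{lemma}
\begin{prf}
Given a point of $\pi^{-1}(Z_\reg)$, frame its teardrop so that the point
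is $[1:0]$. By \eqref{eqnhor} the covector $\omega(\varphi_w(1,0),\cdot)$
annihilates the Euler field, so it defines a covector on $Z$. Any other
such frame is $\varphi(\alpha z,\beta w)$. This change multiplies both the
covector on $Z$ and the vector $\varphi(0,1)\in L^{-1}$ by $\beta$. We
thus obtain a holomorphic section
\begin{align*}
\vartheta\in H^0\big(\pi^{-1}(Z_\reg),\,\pi^*\Omega_Z^1\otimes\kappa\big).
\end{align*}
It is non-zero wherever the teardrop is immersed.

Let $C\subset Z_\reg$ be a general deformation of a twistor line, and let
$\Sigma=U\times_{|Z|}C$. This is a smooth complete curve, finite over $C$.
The form $\theta$ identifies $TC$ with $L|_C$. So the restriction of
$\vartheta$ to $TC$ is a section of $\kappa-\lambda$ on $\Sigma$.

By \eqref{eqnetale}, $C$ passes through a general point of $Z$ in a
general direction. Hence the section is non-zero at all points of $\Sigma$
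over that point, and so on every component of $\Sigma$. It follows that
$\deg_\Sigma(\lambda-\kappa)\leq0$. On the other hand, the projection
formula and \eqref{eqnclass} give
\begin{align*}
\deg_\Sigma(\lambda-\kappa)=\pi_*(\lambda-\kappa)\cdot C
=\frac{2}{L^{2n+1}}\,\lambda^{2n}\cdot(\lambda-\kappa).
\end{align*}
Finally,
$\lambda^{2n}\cdot(\lambda-\kappa)=\mu^{2n}\cdot(\lambda-\kappa)$ by
\eqref{eqnrel}, and this is the number $\mu^{2n}$ on $H$.
\end{prf}

\subsection{The lower bound}

Let $\tilde Z$ be the twistor space of a uniformising chart around $p$. We
regard $F$ as a curve in $\tilde Z$, with ideal sheaf $\mathcal{I}$ and
normal bundle $N=\cc^{2n}\otimes\OO(1)$. The contact structure induces a
constant symplectic form on $\cc^{2n}$. The group $\Gamma$ preserves it
and acts freely on $\cc^{2n}\setminus0$.

We compare $\tilde Z$ with $\pp(\cc^2\oplus\cc^{2n})$. This space has
homogeneous coordinates $(a,v)$, contact bundle $\OO(2)$ and contact form
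\begin{align}\label{eqnmodel}
\langle a,da\rangle+\langle v,dv\rangle,
\end{align}
where the brackets are the symplectic forms. The group $\Gamma$ acts on
$v$. We identify $F$ with the line $v=0$, and $N$ with its normal bundle.

\begin{lemma}\label{lemnormal}
The curve $F$ is covered by open subsets of $\tilde Z$ with
$\Gamma$-equivariant contact embeddings into $\pp(\cc^2\oplus\cc^{2n})$
extending these identifications, such that on overlaps the coordinates
satisfy, up to a common sign,
\begin{align*}
a'\equiv a\mod\mathcal{I}^4,\qquad v'\equiv v\mod\mathcal{I}^3.
\end{align*}
\end{lemma}
\begin{prf}
Locally along $F$, choose a homogeneous equivariant biholomorphism of the
cones that induces the given identifications to first order. The two
symplectic forms then agree along the cone over $F$. Moser's argument
corrects the map to a symplectic one, and it preserves homogeneity,
equivariance and the first-order data. This gives local contact
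embeddings.

A transition map lifts to a homogeneous symplectic map $g$ between open
subsets of $\cc^2\oplus\cc^{2n}$, equal to the identity to first order
along $v=0$. Such a map has a generating function $h$, homogeneous of
degree two, with
\begin{align*}
g(\xi)-\xi=X_h\big(\tfrac12(\xi+g(\xi))\big).
\end{align*}
The coefficients of $dh$ lie in $\mathcal{I}^2$, so $h\in\mathcal{I}^3$.
The part of $h$ that is cubic in $v$ is additive under composition. These
cubic parts form a $\Gamma$-invariant cocycle with values in
$S^3N^*\otimes L$. This bundle is a sum of copies of $\OO(-1)$, so the
cocycle is the coboundary of an invariant cochain.

Compose the embeddings with the time-one flows of the corresponding cubic
Hamiltonians. Afterwards all generating functions lie in $\mathcal{I}^4$.
The $a$-component of $X_h$ then lies in $\mathcal{I}^4$, and its
$v$-component lies in $\mathcal{I}^3$.
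\end{prf}

\begin{lemma}\label{lemlower}
The restriction of $\mu$ to every irreducible subvariety $S\subset H$ of
positive dimension is big. In particular, $\mu^{2n}>0$.
\end{lemma}
\begin{prf}
Work locally on $H$. Choose a fibre coordinate $\sigma$ on $U$ vanishing
along $E$, and a frame of $\lambda$ near $E$. Put $\sigma=s^r$. As
functions of $s$, the teardrops lift to $\tilde Z$. Multiplying $s$ by a
primitive $r$-th root of unity corresponds to the action of an element of
$\Gamma$ of order $r$. In the coordinates of lemma \ref{lemnormal} we thus
have
\begin{align*}
a=a_0+a_1s^r+O(s^{2r}),\qquad v=v_1s+v_2s^2+O(s^3),
\end{align*}
with $a_0\neq0$ and with coefficients holomorphic on $H$. If $r=2$, then
$v$ is odd and $v_2=0$. The coefficient of $s^{r-1}ds$ in
\eqref{eqnmodel} vanishes by \eqref{eqnhor}. For both values of $r$ this
says that
\begin{align}\label{eqnb}
r\langle a_0,a_1\rangle+\langle v_1,v_2\rangle=0.
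\end{align}

Let $r=3$. By lemma \ref{lemnormal}, $v_2$ is independent of the chart up
to sign. Changing the lift moves it by an element of $\Gamma$. Multiplying
$\sigma$ by a unit $\alpha$ multiplies it by $(\alpha|_E)^{-2/3}$.
Multiplying the frame of $\lambda^{-1}$ by a unit $\beta$ multiplies it by
$(\beta|_E)^{1/2}$. So each $\Gamma$-invariant homogeneous polynomial $P$
of degree $6j$ defines a section
\begin{align*}
P(v_2)\in H^0\big(H,\,j(4\psi+3\kappa)\big).
\end{align*}
For $j\geq1$, the common zeros of these sections are the points with
$v_2=0$.

\case{1} The vector $v_2$ does not vanish identically on $S$. Then $r=3$,
and a multiple of $4\psi+3\kappa$ is effective on $S$. We have
\begin{align*}
5\mu=(4\psi+3\kappa)+(\psi+2\kappa),
\end{align*}
and the second summand is ample by lemma \ref{lemfinite}. So $\mu|_S$ is
big.

\case{2} The vector $v_2$ vanishes on $S$. Quadratic forms in $a$ are
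$\Gamma$-invariant local sections of $L$. By lemma \ref{lemnormal} they
are independent of the chart modulo $\mathcal{I}^4$. Their pull-backs to
$U$ are functions of $\sigma$ that are well-defined modulo $s^4$. Since
$r\leq3$, they are well-defined modulo $\sigma^2$. We obtain a global
homomorphism
\begin{align*}
S^2(\cc^2)^*\otimes\OO_H\longrightarrow\rho_*(\lambda|_{2E})=\mathcal{V},
\qquad R\longmapsto R(a_0+a_1\sigma)\bmod\sigma^2.
\end{align*}
Its composition with $\mathcal{V}\to\kappa$ is $R\mapsto R(a_0)$, which is
surjective. On $S$, equation \eqref{eqnb} shows that $a_1$ is a multiple
of $a_0$. So there the homomorphism vanishes whenever $R(a_0)=0$, and it
induces a splitting $\kappa\to\mathcal{V}$ of \eqref{eqnext} over $S$.

This splitting is a section of $\lambda-\kappa$ on $\rho^{-1}(S)$ without
zeros on $E$. Its zero set is a section $S'$ of $\rho$ over $S$, disjoint
from $E$. By \eqref{eqnrel} we have $\lambda|_{S'}=\mu|_S$. By lemma
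\ref{lemfinite} the map $\pi$ is finite on $S'$. Hence $\mu|_S$ is ample.

\smallskip

Applying the result to curves shows that $\mu$ is nef. Applying it to $H$
then gives $\mu^{2n}>0$.
\end{prf}

Lemmas \ref{lemupper} and \ref{lemlower} contradict each other. This
proves proposition \ref{propteardrop}.

\subsection{The classification}

\begin{proof}[\textsc{Proof of theorem \ref{theoA}}]
The orbifold $M$ has symplectic isotropy and finitely many singular
points. Every teardrop has order two or three, and its cone point lies
over one of them. By proposition \ref{propteardrop} the teardrops do not
cover $Z$. By theorem \ref{theoB} we may write $M=W/G$, where $W$ is a
Wolf space and $G$ is a finite group acting effectively.

Suppose that $1\neq g\in G$. The fixed points of $g$ in $W$ are isolated,
and at each of them $g$ lies in $\Sp(n)$. So the fixed set of $g$ in the
twistor space $Z_W$ is a finite union of twistor lines, possibly empty,
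along which $g$ acts trivially on $L$. By the holomorphic Lefschetz
formula \cite{as},
\begin{align*}
\ell(k)=\sum_i(-1)^i\operatorname{tr}\big(g\,|\,H^i(Z_W,L^k)\big)
\end{align*}
is a polynomial in $k$ of degree at most one. We have $K^{-1}=L^{n+1}$ and
$n\geq2$. So Kodaira vanishing gives $\ell(0)=1$ and
$\ell(-1)=\ell(-2)=0$. This is impossible, and $G$ is trivial.
\end{proof}

\begin{rem}\label{remopen}
Proposition \ref{propteardrop} makes no assumption on the other singular
points of $M$. Hence the twistor space of a counterexample to the
conjecture in the introduction is covered by a family of teardrops of one
of two kinds. Either their order is at least four, or their cone points
lie over non-isolated singular points. We cannot exclude either kind. In
the first case lemma \ref{lemnormal} would be needed to higher order,
where the obstruction space $H^1(F,S^4N^*\otimes L)$ is non-zero. In the
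second case the cone points need not lie on a single twistor line.
\end{rem}


\section{Proof of theorem C}\label{sec05}

We recall the quotients of Galicki and Lawson \cite{gl}. Let
$P=\diag(p_0,\dots,p_{n+1})$, with positive odd integers $p_k$ and
$p_0=1$. Identify $\hh^{n+2}$ with the complex $(n+2)\times2$ matrices,
and put
\begin{align*}
V=\{u : \|u\|=1 \textrm{ and } u^*Pu \textrm{ is scalar}\}.
\end{align*}
The group $G=(\s^1\times\SU(2))/\{\pm1\}$ acts on $V$ by
$(t,g)\cdot u=t^Pug^{-1}$ with finite stabilisers. The quotient
$M(P)=V/G$ is a Positive Quaternion K\"ahler Orbifold of dimension $4n$.

\begin{proof}[\textsc{Proof of theorem \ref{theoC}}]
\step{1} The manifold $V$ is diffeomorphic to the Stiefel manifold of
unitary $2$-frames in $\cc^{n+2}$, which is simply connected. As $G$ is
connected, $M(P)$ has trivial orbifold fundamental group. A complete
locally symmetric orbifold is covered by a manifold
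(cf.~\cite[Chapter 13]{thu}). So if $M(P)$ has a singular point, it is not
locally symmetric.

Let $(t,g)$ fix $u\in V$. Since $u$ has rank two, $t$ determines $g$, and
$t=\pm1$ gives the identity of $G$. Moving $u$ in its orbit, we may assume
that $g=\diag(\alpha,\alpha^{-1})$. Then $t^{p_k}=\alpha$ for all $k$ in
the support of the first column of $u$, and $t^{p_l}=\alpha^{-1}$ for all
$l$ in the support of the second. So
\begin{align}\label{eqnstab}
t^{p_k+p_l}=1
\end{align}
for all such pairs. Conversely, if the columns are multiples of the $k$-th
and the $l$-th basis vector, the stabiliser has order $\frac12(p_k+p_l)$.

\step{2} Let $M_1=M(P)$ for $P=\diag(1,\dots,1,3)$. At least one column of
$u$ has a non-zero entry of weight one. So \eqref{eqnstab} gives $t^4=1$,
and all isotropy groups have order at most two. The order two does occur.

\step{3} Let $M_2=M(P)$ for $p_k=1+2km$, where $m=(n+1)!$. For distinct
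$j,k,l$ the numbers
\begin{align*}
\tfrac12(p_j+p_l)=1+(j+l)m,\qquad \tfrac12(p_k+p_l)=1+(k+l)m
\end{align*}
are coprime. Indeed, a common prime factor would not divide $m$, but would
divide $j-k$, which is a divisor of $m$.

As $u$ has rank two, there are $k\neq l$ in the supports of its first and
second column. If $u$ has a third non-zero row, then \eqref{eqnstab} gives
$t^2=1$. So a matrix with non-trivial stabiliser has only two non-zero
rows. For each choice of two rows these matrices form a connected
$4$-manifold, hence a single $G$-orbit. Its stabiliser is non-trivial by
step 1. Thus $M_2$ has exactly $\binom{n+2}{2}$ singular points.
\end{proof}


\end{document}
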